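# Quarter-indices for general ortho-symplectic corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove S-duality of the quarter-indices of ortho-symplectic corners in 4d $\mathcal N=4$ super Yang-Mills theory, with any number of D3-branes in each region. The index of the junction of a half NS5$'$-brane and a half D5-brane depends on four ranks. We show that, apart from an explicit prefactor, it is symmetric in three of them. This gives S-duality of that junction and the full triality of the Y-junctions $Y^\pm_{L,M,N}$ and $\tilde Y^\pm_{L,M,N}$ for all $L,M,N$. The proof rests on a reflection formula for two coupled Gustafson integrals.

## 1 Introduction and summary

When D3-branes fill the regions between intersecting 5-branes, they realize two-dimensional corners of 4d $\mathcal N=4$ super Yang-Mills (SYM) theory. Gaiotto and Rapčák attached vertex operator algebras to the trivalent corners, or Y-junctions, and predicted a triality among them from S-duality [2]. Gaiotto and Okazaki introduced the quarter-index, a two-variable refinement of the vacuum character, and tested the dualities for unitary gauge groups [3]. They listed the orthogonal and symplectic case as an open problem.

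Hatsuda and Okazaki solved this problem for Y-junctions with D3-branes in a single region [1]. There one duality frame has no gauge group, so the index is an infinite product and the duality follows from Gustafson's integral [4]. They left open the general Y-junction and more general corners, where a gauge group survives in every frame. For the vertex algebras, Creutzig and Linshaw proved ortho-symplectic triality when one label vanishes [5]. Recent index identities concern line operators at a single interface [6] and the bulk Schur index [7]. We know of no earlier proof for the general corner indices.

In this paper we remove all restrictions on the ranks. The NS5$'$-D5 junction has four quadrants, with gauge groups $O(2N_0)$, $O(2N_1+1)$, $USp(2N_2)'$ and $USp(2N_3)$. Theorem 2 states that its normalized index is symmetric in $N_1,N_2,N_3$. The exchange $N_1\leftrightarrow N_3$ is S-duality. Sending one rank to infinity gives Theorem 3, the triality
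$$
Y^+_{L,M,N}\leftrightarrow \tilde Y^-_{M,L,N}\leftrightarrow Y^-_{M,N,L},\qquad
\tilde Y^+_{L,M,N}\leftrightarrow\tilde Y^+_{M,L,N}\leftrightarrow\tilde Y^+_{M,N,L}
$$
of the quarter-indices, with both fugacities generic and for each component of the orthogonal group. The dualities proved in [1] are the cases with two vanishing labels.

As in [1,3], the contribution of a Nahm pole is defined by the Higgsing prescription [8]. This is the only physical input. The theorems are exact statements about the resulting matrix integrals.

The main tool is the reflection formula of Theorem 1. To prove it, we write its two sides as traces of kernels that are intertwined by a difference operator. We then show that this operator can be inverted under the trace. The idea of treating an index as a trace on difference operators comes from Schur quantization [9]. The operators are those of Rains [10] and van Diejen [11].

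### 1.1 Structure

Section 2 sets up the indices and states the reflection formula. Section 3 proves the symmetry of the NS5$'$-D5 junction, and section 4 deduces triality. Section 5 proves the reflection formula.

### 1.2 Future directions

- Only one transposition in Theorem 2 is the S-duality of the four-quadrant junction. A brane interpretation of the full symmetry would be welcome.
- The operator in section 5 is a polynomial in Koornwinder-van Diejen operators, which describe magnetic lines. The method may therefore extend to corners with line operators.
- For $LMN>0$ the H-twist limit generally pinches the contour. We do not analyze its relation to the vacuum character.

## 2 Ortho-symplectic corners

### 2.1 Brane setup

We follow the conventions of [1]. A half NS5$'$-brane lies at $x^2=0$ and a half D5-brane at $x^6=0$. Crossing them changes the NSNS and RR discrete flux respectively. All four O3-planes therefore appear around the junction:
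$$
\left(\begin{array}{c|c}USp(2N_3)&USp(2N_2)'\\ \hline O(2N_0)&O(2N_1+1)\end{array}\right).\tag{2.1}
$$
S-duality, combined with a reflection, exchanges the two 5-branes. It fixes O3$^-$ and $\widetilde{\mathrm{O3}}{}^+$ and exchanges $\widetilde{\mathrm{O3}}{}^-$ with O3$^+$. It thus acts as $N_1\leftrightarrow N_3$.

A Y-junction has one group $G$ in the lower half-plane and two groups in the upper quadrants. The last column of the table is explained in section 4.

| junction | $G$ | upper groups | $(N_0;N_1,N_2,N_3)$ |
|---|---|---|---|
| $Y^+_{L,M,N}$ | $O(2L)$ | $USp(2M)'$, $USp(2N)$ | $(L;\infty,M,N)$ |
| $\tilde Y^+_{L,M,N}$ | $O(2L+1)$ | $USp(2M)$, $USp(2N)'$ | $(\infty;L,N,M)$ |
| $Y^-_{L,M,N}$ | $USp(2L)$ | $O(2M+1)$, $O(2N)$ | $(N;M,\infty,L)$ |
| $\tilde Y^-_{L,M,N}$ | $USp(2L)'$ | $O(2M)$, $O(2N+1)$ | $(M;N,L,\infty)$ |

### 2.2 Quarter-indices

The quarter-index is $\mathrm{Tr}(-1)^Fq^{J+\frac{H+C}4}t^{H-C}$. We use the variables
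$$
s=q^{\frac14}t,\qquad \tau=s^2,\qquad z=q^{\frac14}t^{-1},\qquad q=z^2\tau,\qquad 0<|s|,|z|<1 .
$$
Write $(a)=(a;q)_\infty$ and $(a;q,\tau)=\prod_{j\ge0}(\tau^ja)$. For a matrix $g$, write $(ag)=\prod_{j\geq0}\det(1-aq^jg)$. A sign $\pm$ in an argument means the product over both choices.

A 4d vector multiplet with the Neumann boundary condition $\mathcal N'$ gives the measure
$$
d\mu(g)=\frac{(q\,\mathrm{Ad}\,g)}{(\tau\,\mathrm{Ad}\,g)}\,dg .
$$
Here $dg$ is the Haar probability measure on $USp(l')$, or on the component $O(l)^\chi$ of determinant $\chi=\pm$. The choice $\chi=+$ gives the $SO$ index. The two $O$ indices are the half-sum and half-difference over $\chi$. We allow $\chi=-$ whenever $l\ge1$.

A half D5-brane between groups with vector representations $V$ and $V\oplus S_\rho$ preserves the smaller group and imposes a Nahm pole of rank $\rho$. Higgsing gives $S_\rho$ the eigenvalues $\tau^{(1-\rho)/2},\dots,\tau^{(\rho-1)/2}$. The decoupled fields are then removed as follows.

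- A spin $j$ multiplet of bulk scalars gives $\prod_{e=-j}^j(\tau^{1+e})^{-1}$. The factors $e$ and $-1-e$ form a decoupled hypermultiplet, and $(\tau^{1+j})^{-1}$ remains.
- A spin $j$ multiplet of twisted hypermultiplets with Dirichlet boundary condition gives $\prod_{e=-j}^j(z\tau^{1+e})$. The same pairs form decoupled Fermi multiplets, and $(z\tau^{1+j})$ remains.

For the junction (2.1) put
$$
l=\min(2N_0,2N_1+1),\quad \rho=|2N_1+1-2N_0|,\quad l'=2\min(N_2,N_3),\quad \rho'=2|N_2-N_3| .
$$
Define
$$
J^\chi_{l,l'}(b,c)=\int_{O(l)^\chi}d\mu(g)\int_{USp(l')}d\mu(h)\,
\frac{(z\tau\, g\otimes h)}{(z\,g\otimes h)}\,\frac{(zb\,g)(zc\,h)}{(c\,g)(b\,h)} .
$$
The first ratio is the bifundamental half twisted hypermultiplet. The two rules give
$$
\mathbb{IV}^\chi_{N_0,N_1,N_2,N_3}
=\frac{\prod_j(z\tau^{1+j})}{\prod_{i=1}^{(\rho-1)/2}(\tau^{2i})\prod_{i=1}^{\rho'/2}(\tau^{2i})}\;
J^\chi_{l,l'}\big(\tau^{\frac{\rho'+1}2},\tau^{\frac{\rho+1}2}\big).\tag{2.2}
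$$
If the two larger groups lie on the same side of the D5-brane, $j$ runs over the spins in $S_\rho\otimes S_{\rho'}$. Otherwise the product over $j$ is empty. For $\rho'=0$, the factors containing $b$ are the fundamental half-hypermultiplet and the fundamental Fermi multiplet.

For a Y-junction, let $H$ be the smaller upper group and $\rho$ the rank of the Nahm pole. Then
$$
\mathbb{IV}^\chi[Y]=\prod_{i=1}^{\lfloor\rho/2\rfloor}\frac1{(\tau^{2i})}\int_Gd\mu(g)\int_Hd\mu(h)\,
\frac{(z\tau\,g\otimes h)}{(z\,g\otimes h)}\,\frac{(z\tau^{\frac{\rho+1}2}g)}{(\tau^{\frac{\rho+1}2}h)} ,\tag{2.3}
$$
where the orthogonal group is restricted to its component $\chi$. With two vanishing labels, (2.3) reproduces the indices of [1].

### 2.3 A reflection formula

Introduce the Gustafson weight and the normalized integral over the unit torus,
$$
\Delta_n(x;a)=\prod_{i}\frac{(x_i^{\pm2})}{\prod_r(a_rx_i^\pm)}\prod_{i<j}\frac{(x_i^\pm x_j^\pm)}{(\tau x_i^\pm x_j^\pm)},\qquad
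\int_n=\frac{(q)^n}{(\tau)^n\,2^nn!}\oint\prod_{i=1}^n\frac{dx_i}{2\pi ix_i}.
$$
Below, "symmetric" means invariant under the group $W$ of permutations and inversions of the $x_i$.

Use Weyl's integration formula and the identity $(x^2)=(\pm x)(\pm q^{1/2}x)$. For a class function $f$ they give $\int d\mu\,f=\varepsilon\int_n\Delta_n(x;a)f$, where the eigenvalues of $g$ are the $x_i^{\pm1}$ together with some fixed ones:

| group | fixed eigenvalues | $a_1,a_2$ | $a_3,a_4$ | $\varepsilon$ |
|---|---|---|---|---|
| $O(2n)^+$, $n\ge1$ | none | $1,-1$ | $\pm q^{1/2}$ | $2$ |
| $O(2n+1)^+$ | $1$ | $\tau,-1$ | $\pm q^{1/2}$ | $1$ |
| $O(2n+1)^-$ | $-1$ | $1,-\tau$ | $\pm q^{1/2}$ | $1$ |
| $O(2n+2)^-$ | $1,-1$ | $\tau,-\tau$ | $\pm q^{1/2}$ | $(-q)/(-\tau)$ |
| $USp(2n)$ | none | $s,-s$ | $\pm z\tau$ | $1$ |

**Theorem 1.** Let $n,m\ge0$. Suppose that $|z\tau|<|\alpha_r|<1$ for $r=1,\dots,4$ and that $\alpha_1\alpha_2=\alpha_3\alpha_4$. Put $\beta_r=z\tau/\alpha_r$ and
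$$
\mathcal I(b,c)=\prod_{r=1}^4(c\alpha_r;q,\tau)(b\beta_r;q,\tau)\int_n\int_m\Delta_n(x;\alpha)\Delta_m(y;\beta)
\prod_{i,j}\frac{(z\tau x_i^\pm y_j^\pm)}{(zx_i^\pm y_j^\pm)}\prod_i\frac{(zbx_i^\pm)}{(cx_i^\pm)}\prod_j\frac{(zcy_j^\pm)}{(by_j^\pm)} .
$$
Then, for $b$ and $c$ near zero,
$$
\mathcal I(b,c)=\mathcal I(\lambda c,\,b/\lambda),\qquad \lambda=\tau^{n-m}\,\frac{\alpha_1\alpha_2}{z\tau}.\tag{2.4}
$$

For $m=0$ this is a limiting case of Rains's $E_7$ transformation [12]. We need it with both ranks arbitrary.

## 3 NS5$'$-D5 junctions

### 3.1 S-duality

Define
$$
\mathcal F^\chi_{l,l'}(b,c)=\frac{(c^2;q,\tau^2)(\tau b^2;q,\tau^2)}{(zbc;q,\tau)}\,J^\chi_{l,l'}(b,c).
$$
Let $\mathbb F^\chi(N_0;N_1,N_2,N_3)$ be its value at the arguments appearing in (2.2). Put $\delta=N_0+N_2-N_1-N_3$. When the product over $j$ in (2.2) is nonempty, it runs from $|\delta-\frac12|$ to $\frac{\rho+\rho'}2-1$. When it is empty, $|\delta-\frac12|=\frac{\rho+\rho'}2$. In both cases
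$$
\mathbb{IV}^\chi_{N_0,N_1,N_2,N_3}=\frac{(z\tau^{1+|\delta-\frac12|};q,\tau)}{(\tau^2;q,\tau^2)^2}\;\mathbb F^\chi(N_0;N_1,N_2,N_3).\tag{3.1}
$$

**Theorem 2.** The function $\mathbb F^\chi(N_0;N_1,N_2,N_3)$ is symmetric in $N_1,N_2,N_3$. In particular,
$$
\mathbb{IV}^\chi_{N_0,N_1,N_2,N_3}=\mathbb{IV}^\chi_{N_0,N_3,N_2,N_1}.
$$

For example, the ranks $(0,0,N,N)$ and $(0,N,N,0)$ give
$$
\int_{USp(2N)}d\mu(h)\,\frac{(z\tau h)}{(sh)}=\frac{\prod_{j=1}^{2N}(q^{\frac12}\tau^j)}{\prod_{j=1}^N(\tau^{2j})^2},
$$
which is Gustafson's formula at $a=(s,s,-s,-z\tau)$.

### 3.2 Higgsing

The gauge group in (2.2) depends on the ordering of the ranks. We first show that one integral covers all orderings.

Fix a real $\tau\in(0,1)$ and expand all quantities as power series in $z$. This suffices, since $\mathbb F^\chi$ is holomorphic for $|s|,|z|<1$. Take $a_1,\dots,a_4$ from a row of the table in section 2.3. Let $f$ be a series in $z$ whose coefficients are symmetric Laurent polynomials, and put
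$$
\mathcal N_n(a_0,\dots,a_4)[f]=\prod_{0\le r<r'\le4}(a_ra_{r'};q,\tau)\int_n\Delta_n(x;a_0,\dots,a_4)f(x).
$$
The next lemma is essentially a symmetry of the virtual Koornwinder integral [10, §7].

**Lemma 1.** The coefficients of $\mathcal N_n$ are entire in $a_0$. If $a_0a_1=\tau^{1-j}$ with $0\le j\le n$, then
$$
\mathcal N_n(a_0,\dots,a_4)[f]=\mathcal N_{n-j}(\tau^ja_0,\tau^ja_1,a_2,a_3,a_4)\big[f(\,\cdot\,,a_1,\tau a_1,\dots,\tau^{j-1}a_1)\big].
$$

*Proof.* Since $a_3$ and $a_4$ are $O(z)$, their factors can be absorbed in $f$. On the frozen variables, the factor for $a_r$ equals $\prod_{i=0}^{j-1}(\tau^ia_0a_r)^{-1}(\tau^ia_1a_r)^{-1}$. This is the required change of the prefactor, so we may set $a_3=a_4=0$.

Gustafson's formula [4] then gives
$$
\mathcal N_n[1]=\frac{(\tau^{n+1};q,\tau)}{(\tau;q,\tau)}\prod_{0\le r<r'\le2}(\tau^na_ra_{r'};q,\tau).
$$
Okounkov's interpolation polynomials $P^*_\kappa(x;a_1)$ form a basis of the symmetric Laurent polynomials [13]. Their averages are [10, §5]
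$$
\frac{\mathcal N_n[P^*_\kappa(\,\cdot\,;a_1)]}{\mathcal N_n[1]}=\gamma_\kappa\,(\tau^{n-1}a_1)^{-|\kappa|}\,[\tau^n]_\kappa\,[\tau^{n-1}a_0a_1]_\kappa\,[\tau^{n-1}a_1a_2]_\kappa .
$$
Here $[a]_\kappa=\prod_i(\tau^{1-i}a;q)_{\kappa_i}$, and $\gamma_\kappa$ depends only on $\kappa,q,\tau$. The average of a symmetric Laurent polynomial is therefore a polynomial in $a_0$. Its coefficients are regular at $q=0$, because the integral is regular there for small $a_0$. This proves the first claim.

The map $(n,a_0,a_1)\mapsto(n-j,\tau^ja_0,\tau^ja_1)$ exchanges $\tau^n$ with $\tau^{n-1}a_0a_1$, and it fixes $\tau^na_0$ and $\tau^na_1$. Both formulas above are thus invariant. Finally [10, §3],
$$
P^*_\kappa(x,a_1,\dots,\tau^{j-1}a_1;a_1)=P^*_\kappa(x;\tau^ja_1)
$$
if $\kappa$ has at most $n-j$ parts. Otherwise the left side vanishes, and so does $[\tau^{n-j}]_\kappa$. ∎

For an orthogonal group, the table gives
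$$
(c^2;q,\tau^2)\int d\mu(g)\frac{f(g)}{(cg)}=\frac{\varepsilon}{\prod_{1\le r<r'\le4}(a_ra_{r'};q,\tau)}\;\mathcal N_n(c,a_1,\dots,a_4)[f].
$$
The constant on the right is the same in all four orthogonal rows. Indeed, the second and third rows are related by a sign. Replacing $a_1=1$ by $\tau$ divides the product by $(a_2)(\pm q^{1/2})=(a_2)/(-q)$, which matches the change of $\varepsilon$. The same formula holds for $USp(2n)$, with $b$ in place of $c$ and prefactor $(\tau b^2;q,\tau^2)$. Hence the coefficients of $\mathcal F$ are entire in $b$ and $c$.

Now apply Lemma 1 with $l$ even, $\rho\le l$ odd, and $a_0=c=\tau^{(1-\rho)/2}$.

- For $\chi=+$, take $a_1=1$ and $j=(\rho+1)/2$.
- For $\chi=-$, take $a_1=\tau$ and $j=(\rho-1)/2$.

In both cases the result is the integral over $O(l-\rho)^\chi$, with $c$ replaced by $\tau/c$ and $g$ by $g\oplus S_\rho$. The frozen block contributes
$$
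\frac{(z\tau S_\rho\otimes h)}{(zS_\rho\otimes h)}\,(zbS_\rho)=\frac{(z\tau c^{-1}h)}{(zch)}\,\frac{(zbc;q,\tau)}{(zb\tau/c;q,\tau)} ,
$$
which replaces $c$ by $\tau/c$ in the remaining factors of $\mathcal F$. The symplectic case is identical, with $a_1=s$ and $j=\rho'/2$ for even $\rho'\le l'$. Thus
$$
\mathcal F^\chi_{l,l'}\big(b,\tau^{\frac{1-\rho}2}\big)=\mathcal F^\chi_{l-\rho,l'}\big(b,\tau^{\frac{1+\rho}2}\big),\qquad
\mathcal F^\chi_{l,l'}\big(\tau^{\frac{1-\rho'}2},c\big)=\mathcal F^\chi_{l,l'-\rho'}\big(\tau^{\frac{1+\rho'}2},c\big).
$$
For every ordering of the ranks, we conclude that
$$
\mathbb F^\chi(N_0;N_1,N_2,N_3)=\mathcal F^\chi_{2N_0,2N_2}\big(\tau^{N_3-N_2+\frac12},\,\tau^{N_1-N_0+1}\big).\tag{3.2}
$$

### 3.3 Proof of Theorem 2

We specialize Theorem 1 with $m=N_2$.

For $\chi=+$, take
$$
n=N_0,\qquad \alpha=(1,q^{\frac12},-1,-q^{\frac12}),\qquad\beta=(z\tau,s,-z\tau,-s).
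$$
This is the limit $a\uparrow1$ of $\alpha=(a,q^{1/2},-a,-q^{1/2})$. The limit is allowed because $(1-x^2)/(1-a^2x^2)$ is uniformly bounded on the unit circle.

For $\chi=-$, take
$$
n=N_0-1,\qquad\alpha=(\tau,q^{\frac12},-\tau,-q^{\frac12}),\qquad\beta=(z,s,-z,-s).
$$
Here the fixed eigenvalues $\pm1$ of $g$ turn the symplectic parameters $\pm z\tau$ into $\pm z$. They also supply the factor $(\pm zb)/(\pm c)$ needed in the prefactor of $\mathcal I$.

In both cases $\mathcal F^\chi_{2N_0,2N_2}$ is a constant multiple of $\mathcal I/(zbc;q,\tau)$, and $\lambda=\tau^{N_0-N_2-\frac12}$. The product $bc$ is invariant under the reflection, so
$$
\mathcal F^\chi_{2N_0,2N_2}(b,c)=\mathcal F^\chi_{2N_0,2N_2}(\lambda c,b/\lambda).
$$
Since $\lambda$ does not depend on $z$, this holds for each coefficient in $z$, and therefore for all $b,c$. At the point (3.2) the reflection exchanges $N_1$ and $N_3$. The symmetry $N_2\leftrightarrow N_3$ is manifest in the definition of $\mathbb F^\chi$. These two transpositions generate the symmetric group. The last assertion follows from (3.1), since $\delta$ is invariant under $N_1\leftrightarrow N_3$. ∎

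## 4 Y-junctions

### 4.1 Triality

When one of the $N_i$ tends to infinity, the gauge group in (2.2) stabilizes and $b$ or $c$ tends to zero. Comparison with (2.3) gives
$$
\mathbb{IV}^\chi[Y]=\frac{\mathbb F^\chi(N_0;N_1,N_2,N_3)}{(\tau^2;q,\tau^2)},
$$
with the arguments listed in section 2.1. Theorem 2 passes to the limit and yields the following.

**Theorem 3.** For all $L,M,N\ge0$, the index $\mathbb{IV}^\chi[\tilde Y^+_{L,M,N}]$ is symmetric in $L,M,N$. The six junctions
$$
Y^+_{L,M,N},\quad Y^+_{L,N,M},\quad \tilde Y^-_{M,L,N},\quad\tilde Y^-_{N,L,M},\quad Y^-_{M,N,L},\quad Y^-_{N,M,L}
$$
have the same index $\mathbb{IV}^\chi$. In the second statement, $\chi=-$ requires $L\ge1$.

For instance, the duality between $\tilde Y^-_{M,1,0}$ and $Y^+_{1,M,0}$ evaluates an $M$-fold integral as a single sum:
$$
\int_{USp(2M)}d\mu(h)\,\frac{(z\tau h)^2}{(zh)}=\frac{(q)}{\prod_{i=1}^M(\tau^{2i})}\sum_{e\ge0}\frac{q^{e^2}\tau^{2Me}}{(q;q)_e^2}.
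$$

### 4.2 H-twist limit

The H-twist limit is $z\uparrow1$ at fixed $q$, and $d\mu$ becomes the Haar measure. If $LMN=0$, then in every frame one gauge factor is trivial or equal to $O(1)$. In the latter case the zero modes $1/\det(1-z\chi h)$ are controlled by the zeros of the symplectic Weyl measure. The limit of (2.3) therefore exists, and Theorem 3 holds for it. With two vanishing labels one recovers the W-algebra characters found in [1].

## 5 Proof of the reflection formula

Exchanging $(n,x,\alpha,c)$ with $(m,y,\beta,b)$ inverts $\lambda$, so we may assume $d=n-m\ge0$. Put $p=\alpha_1\alpha_2=\alpha_3\alpha_4$.

We make two reductions. First, the Taylor components of (2.4) are homogeneous polynomials in $b,c$. It is enough to prove (2.4) on the lines
$$
q^kb=\lambda c,\qquad k=1,2,\dots,\tag{5.1}
$$
where the reflected point is $(b',c')=(q^kb,q^{-k}c)$. We fix $k$ and work order by order in $c$.

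Second, each Taylor coefficient is holomorphic on the connected parameter domain, so an open set of parameters suffices. We fix $\tau$ and put $\alpha_r=q^{1/4}\hat\alpha_r$, with the $\hat\alpha_r$ fixed, nonzero and distinct. We then take $q$ small. All smallness conditions below are locally uniform in $\tau$ and $\hat\alpha$.

### 5.1 Difference operators

Let $T^\mu$ denote the shift $x_i\mapsto q^{\mu_i}x_i$. Define
$$
D[f]=\sum_{\sigma\in\{\pm1\}^n}\prod_i\frac{f(x_i^{\sigma_i})}{1-x_i^{2\sigma_i}}\prod_{i<j}\frac{1-\tau x_i^{\sigma_i}x_j^{\sigma_j}}{1-x_i^{\sigma_i}x_j^{\sigma_j}}\;T^{\sigma/2},
$$
and write $D(u,v)$ when $f=(1-ux)(1-vx)$. These operators preserve symmetric Laurent polynomials. A difference operator with rational coefficients is determined by its action on such polynomials.

Let $P_\kappa(x;a)$ be the Koornwinder polynomials, which are orthogonal for $\Delta_n(x;a)$ [14]. Put $a'=(q^{\frac12}a_1,q^{\frac12}a_2,q^{-\frac12}a_3,q^{-\frac12}a_4)$. We use three known facts.

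**(D1)** [10, Lemma 5.6]
$$D(a_1,a_2)P_\kappa(x;a')=q^{-|\kappa|/2}\prod_i(1-q^{\kappa_i}\tau^{n-i}a_1a_2)\,P_\kappa(x;a).$$

**(D2)** [10, §3] $D(u,q^{\frac12}v)D(q^{\frac12}u,w)=D(u,q^{\frac12}w)D(q^{\frac12}u,v)$. Consequently, in a product $D(u_1,v_1)D(u_2,v_2)\cdots$ with $u_{i+1}=q^{1/2}u_i$, the numbers $u_iv_i$ may be permuted.

**(D3)** [11] Put $\xi_0=q^{-1/2}p$ and $\xi_i=q^{\kappa_i}\tau^{n-i}\xi_0$. For each $r$ there is a difference operator acting on $P_\kappa(x;\alpha)$ with eigenvalue $e_r(\xi_1+\xi_1^{-1},\dots,\xi_n+\xi_n^{-1})$. It involves only shifts $T^\mu$ with $\mu\in\{0,\pm1\}^n$. Its coefficients are universal polynomials in $\tau^{\pm1}$, $\xi_0^{\pm1}$, $V_1(x_i^{\pm1})$ and $V_2(q^ex_i^{\pm1}x_j^{\pm1})$ with $|e|\le1$, where
$$
V_1(x)=\frac{\prod_r(1-\alpha_rx)}{\xi_0(1-x^2)(1-qx^2)},\qquad V_2(x)=\frac{1-\tau x}{s(1-x)} .
$$

Now define $\mathcal P=BA=\sum_{\mu\in\mathbb Z^n}\mathcal P_\mu(x)T^\mu$, where
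$$
A=D(q^{-\frac k2}\alpha_1,q^{-\frac k2}\alpha_2)\cdots D(q^{-\frac12}\alpha_1,q^{-\frac12}\alpha_2),\qquad
B=D(\alpha_3,\alpha_4)\cdots D(q^{\frac{k-1}2}\alpha_3,q^{\frac{k-1}2}\alpha_4).
$$
Let $C_\sigma(x;u,v)$ be the coefficient of $T^{\sigma/2}$ in $D(u,v)$. Comparing factors gives
$$
\Delta_n(x;a)\,C_\sigma(x;a_1,a_2)=\Delta_n(q^{\sigma/2}x;a')\,C_{-\sigma}(q^{\sigma/2}x;a'_3,a'_4).
$$
Hence $B$ is the formal adjoint of $A$. Writing $\Delta(x)=\Delta_n(x;\alpha)$, we obtain
$$
\Delta(x)\,\mathcal P_\mu(x)=\Delta(q^\mu x)\,\mathcal P_{-\mu}(q^\mu x).\tag{5.2}
$$

Choose radii $1<R_1<\dots<R_n<|\tau|^{-1/2}$. Let $\Omega$ be the set on which $|x_i|\in R_i|q|^{\mathbb Z}$ for all $i$.

**Lemma 2.** The operator $\mathcal P$ is diagonal on the $P_\kappa(x;\alpha)$. For small $q$ it is a nonzero multiple of $1-\mathcal E$, where $\sum_\mu|\mathcal E_\mu(x)|\le\frac12$ on $\Omega$.

*Proof.* By (D1), the eigenvalue is $q^{-k|\kappa|}\prod_i(q^{\frac12-k}\xi_i;q)_{2k}$. Up to a nonzero constant independent of $\kappa$, this equals
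$$
\prod_i(q^{\frac12}\xi_i^{\pm1};q)_k=\prod_{j=0}^{k-1}\sum_{r=0}^n(-q^{j+\frac12})^r(1+q^{2j+1})^{n-r}\,e_r(\xi+\xi^{-1}).
$$
It remains to bound the coefficients in (D3) on $\Omega$, uniformly for small $q$. The number $\xi_0=\hat\alpha_1\hat\alpha_2$ is fixed. The arguments of $V_2$ stay away from $1$, so $V_2$ is bounded. The function $V_1$ is bounded at the relevant points with $|x|\le R_n$, and it tends to $\xi_0$ uniformly for $|x|\ge|q|^{-1}/R_n$. Thus $\mathcal E=O(|q|^{1/2})$. ∎

### 5.2 A kernel identity

Choose $\nu$ with $q^{\nu/2}=s^m$, and define
$$
K(x,y)=\prod_ix_i^\nu\prod_{i,j}\frac{(z\tau x_iy_j^\pm)}{(zx_iy_j^\pm)},\qquad
K_{b,c}=K\prod_i\frac{(zbx_i^\pm)}{(cx_i^\pm)}\prod_j\frac{(zcy_j^\pm)}{(by_j^\pm)} .
$$
The function $K$ is the Cauchy kernel of [15]. For equal ranks, the next lemma has an elliptic version [16]. The iterated form (5.4) below is a relative of the commutation relation in [17].

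**Lemma 3.** Let $f(x)=\sum_{j=-1}^3f_jx^j$ with $f_{-1}=\tau^{d-1}f_3$, and put $\tilde f(y)=-s^{d+1}y^2f(1/(sy))$. Then
$$D_x[f]K=C\,D_y[\tilde f]K,$$
where the constant $C$ is the result of applying $D[f]$ in $d$ variables to $1$.

*Proof.* Write $\langle a,b\rangle=a+a^{-1}-b-b^{-1}$. Divide both sides by $\prod_ix_i^{\nu+m}\prod_{i,j}(qsx_iy_j^\pm)/(x_iy_j^\pm/s)$. The shifted kernels become $\prod_{i,j}\langle x_i^{\sigma_i}/s,y_j\rangle$ on the left and $\prod_{i,j}\langle x_i,y_j^{\sigma_j}/s\rangle$ on the right.

Both sums are symmetric in $x$ and in $y$. They have at most simple poles on reflection hyperplanes, so they are Laurent polynomials. The right sum has degree at most $m$ in $x_1+x_1^{-1}$. So does the left sum, because its coefficient of $x_1^{m+1}$ contains the factor $s^mf_{-1}-\tau^{n-1}s^{-m}f_3=0$. For $m=0$ this shows that the left sum is constant, as claimed.

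For $m\ge1$ it suffices to compare the two sides at the $2m$ points $x_1=y_j^{\pm1}/s$. By symmetry take $x_1=y_1/s$. Only $\sigma_1=1$ survives on the left, and only $\sigma_1=-1$ on the right. Using $\langle a,b\rangle=a^{-1}(1-ab)(1-a/b)$, each sum becomes
$$
(\tau-1)s^{n-1}\,\frac{f(y_1/s)}{y_1}\prod_{i>1}\langle x_i,sy_1\rangle\prod_{j>1}\langle y_1/\tau,y_j\rangle
$$
times the corresponding sum for $(n-1,m-1)$. Induction completes the proof. ∎

Apply Lemma 3 to
$$f=(1-ux)(1-vx)(1-q^{-\frac12}cx)\big(1-b/(sx)\big).$$
Its hypothesis becomes $c\,uv=q^{\frac12}\tau^{\frac12-d}b$. To find $C$, evaluate at $x_i=\tau^{i-1}u$, where only $\sigma=(1,\dots,1)$ survives. This gives $C=(uv,\,q^{-\frac12}cu,\,q^{-\frac12}cv;\tau)_d$.

The last two factors of $f$ are exactly those produced by shifting $(zbx^\pm)/(cx^\pm)$, and the same holds on the $y$ side. Therefore, under this hypothesis,
$$
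D_x(u,v)K_{b,c}=\gamma(uv)\,(q^{-\frac12}cu,\,q^{-\frac12}cv;\tau)_d\;D_y(s/u,s/v)\,K_{q^{1/2}b,\,q^{-1/2}c},\tag{5.3}
$$
where $\gamma(w)=(w;\tau)_d(-s^{d-1}w)^m$. For $b=c=0$ there is no condition on $u,v$.

By (D2), we can reorder $\mathcal P$ as $D(u_{2k},v_{2k})\cdots D(u_1,v_1)$ with
$$
u_j=q^{-\frac j2}\alpha_1,\quad u_{k+j}=q^{\frac{k-j}2}\alpha_3\quad(1\le j\le k),\qquad u_iv_i=q^{i-1-k}p\quad(1\le i\le 2k).
$$
On the line (5.1), the hypothesis of (5.3) then holds at each of the $2k$ steps. Operators in $x$ commute with operators in $y$, so
$$
\mathcal P_xK_{b,c}=\gamma\,\omega\,\mathcal Q_yK_{b',c'},\qquad \mathcal P_xK=\gamma\,\mathcal Q_yK.\tag{5.4}
$$
Here $\gamma=\prod_i\gamma(u_iv_i)$ and
$$
\mathcal Q=D(s/u_1,s/v_1)\cdots D(s/u_{2k},s/v_{2k}),\qquad \omega=\prod_{r=1}^4\prod_{e=0}^{d-1}(\tau^e\alpha_rc';q)_k .
$$
By (D2) again, $\mathcal Q$ is the operator $\mathcal P$ in $m$ variables built from $(\beta_3,\beta_4,\beta_1,\beta_2)$. It is diagonal on Koornwinder polynomials, and hence self-adjoint on symmetric Laurent polynomials for the weight $\Delta_m(y;\beta)$.

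Define
$$
\mathcal R_{b,c}(x,x')=\int_m\Delta_m(y;\beta)\,K(x,y)\,K_{b,c}(1/x',y).
$$
Expand in $c$, and in small $x$ and $1/x'$. The coefficients of both kernels are symmetric Laurent polynomials in $y$. Then (5.4) and self-adjointness give
$$
\mathcal P_{x'}\mathcal R_{b,c}=\omega\,\mathcal P_x\mathcal R_{b',c'}.\tag{5.5}
$$

Put $\mathrm{tr}\,\mathcal X=\int_n\Delta(x)\mathcal X(x,x)$. The double integral in Theorem 1 is $\mathrm{tr}\,\mathcal R_{b,c}$. Since $b\beta_r=\tau^dc'p/\alpha_r$, the prefactor of $\mathcal I(b',c')$ is $\omega$ times that of $\mathcal I(b,c)$. It therefore remains to prove
$$
\mathrm{tr}\,\mathcal R_{b,c}=\omega\,\mathrm{tr}\,\mathcal R_{b',c'}.\tag{5.6}
$$

### 5.3 Analytic continuation

Each Taylor coefficient of $\mathcal R_{b,c}$ is a finite sum of terms $f(x')\mathcal R_g(x,x')$, with $f$ and $g$ symmetric Laurent polynomials. Here
$$
\mathcal R_g(x,x')=\prod_i(x_i/x_i')^\nu\,F(zx_1,\dots,zx_n,z/x'_1,\dots,z/x'_n),
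$$
$$
F(Y)=\int_m\Delta_m(y;\beta)\,g(y)\prod_{a=1}^{2n}\prod_{j=1}^m\frac{(\tau Y_ay_j^\pm)}{(Y_ay_j^\pm)},\qquad |Y_a|<1 .
$$

**Lemma 4.**

1. The product $F(Y)\prod_{a<a'}(Y_aY_{a'})\prod_{a,r}(\beta_rY_a)$ extends to an entire function.
2. Let $e\in\mathbb Z$. On $Y_1Y_2=z^2q^e$, the replacement $(Y_1,Y_2)\to(z^2/Y_1,z^2/Y_2)$ multiplies $F$ by $\tau^{2me}$. On $Y_1^2=z^2q^e$, the replacement $Y_1\to z^2/Y_1$ multiplies $F$ by $\tau^{me}$.

*Proof.* Move $Y_1$ outwards, keeping the other variables in the unit disc. When $w=q^iY_1$ reaches the unit circle, use
$$
\frac{(1-y^2)(1-y^{-2})}{(1-wy)(1-w/y)}=\frac{1-y^2}{1-wy}+\frac{1-y^{-2}}{1-w/y}.
$$
By symmetry we may keep twice the second term in each $y_j$ and enlarge the contours slightly. This continues $F$ across $|w|=1$, including the points $w=\pm1$.

Restoring the contours adds $2m$ times the residue at $y_1=w$. Multiple residues vanish, since $\Delta_m$ vanishes at $y_j=y_{j'}$. In the residue, each remaining variable $y$ sees $Y_1$ through the factor
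$$
\frac{(\tau Y_1y^\pm;q)_i\,(y^\pm/w)}{(Y_1y^\pm;q)_i\,(\tau y^\pm/w)} .
$$
The finite product in the denominator divides $(y^\pm/w)$. This factor is thus regular near $|y|=1$ for $|w|\ge1$, and no further residues arise.

Apart from $g$ and a constant, the rest of the dependence on $Y_1$ is
$$
\frac{(w^{\pm2})\,(\tau Y_1w)}{(Y_1w)\prod_r(\beta_rw^\pm)}\prod_{a>1}\frac{(\tau Y_aw^\pm)}{(Y_aw^\pm)} .\tag{5.7}
$$
The factor $(Y_1w)$ divides $(w^{\pm2})$. For $|w|\ge1$ the poles of (5.7) therefore come only from $(\beta_rw)$ and $(Y_aw)$.

So the product in part 1 is holomorphic when $Y_1$ is arbitrary and the other variables lie in the unit disc. By symmetry the same is true for each $Y_a$. The domain of convergence of a power series is logarithmically convex, so the product is entire.

For part 2 we may assume $e=-N$ with $N\geq1$. Take the variables other than $Y_1,Y_2$ small. In the first case take $|Y_2|=|z|$, and in the second case take $Y_2$ small as well. A residue occurs only if $|q^iY_1|>1$, which forces $i<N$. Then (5.7) contains the factor $(q^{1-N+i})=0$, coming from $(\tau Y_2w)$ or $(\tau Y_1w)$ respectively.

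Both values of $F$ are thus given by the integral over the unit torus. In the first case the ratio of the integrands is
$$
\prod_j\frac{(\tau Y_1y_j^\pm;q)_N\,(\tau Y_2y_j^\pm;q)_N}{(Y_1y_j^\pm;q)_N\,(Y_2y_j^\pm;q)_N}=\tau^{2mN}.
$$
In the second case the corresponding ratio is $\tau^{mN}$. Analytic continuation along the hypersurface finishes the proof. ∎

By part 1, the identity (5.5) continues meromorphically. From now on we restrict all kernels to $x=q^\mu x'$ with $\mu\in\mathbb Z^n$, where $\prod_i(x_i/x_i')^\nu=\tau^{m\sum_i\mu_i}$.

Apply part 2 with $(Y_1,Y_2)=(zx_i,z/x_i')$. It shows that the restriction of $\mathcal R_g$ is invariant under $(x_i,x_i')\to(1/x_i,1/x_i')$. We can use these inversions to make all $\mu_i\ge0$. For $|x_i'|=R_i$, all arguments of $F$ then have modulus at most $|z|R_n<1$. Hence
$$
\sup\big\{|\mathcal R_g(q^\mu x,x)|:\ \mu\in\mathbb Z^n,\ |x_i|=R_i\big\}<\infty .\tag{5.8}
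$$

### 5.4 The trace property

Let $\mathcal L$ be the set of monomials $\tau x_i^{\pm1}x_j^{\pm1}$ with $i<j$, together with the monomials $\alpha_rx_i^{\pm1}$. A *wall* is a component of $x_ix_j^{\pm1}\in q^{\mathbb Z}$ or of $x_i^2\in q^{\mathbb Z}$. Each wall has an associated reflection $\mathsf r\in W$.

In our parameter range, the walls and the divisors $\ell(x)\in q^{\mathbb Z}$, $\ell\in\mathcal L$, have no common components. The weight $\Delta$ vanishes on every wall and has simple poles at $\ell(x)\in q^{\mathbb Z_{\le0}}$. The coefficients $\mathcal P_\mu$ have poles only on walls.

Call a meromorphic kernel $\mathcal X(x,x')$, defined for $x\in q^{\mathbb Z^n}x'$, *admissible* if it satisfies two conditions. They are modelled on the residue construction of Hecke algebras [18].

- **(A1)** Its poles are simple, and they occur only where both $\ell(x)$ and $\ell(x')$ lie in $q^{\mathbb Z_{>0}}$ for some $\ell\in\mathcal L$.
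- **(A2)** At a generic point $x'$ of a wall, $\mathcal X(\mathsf rx,x')=\mathcal X(x,x')$.

The kernels $f(x')\mathcal R_g$ are admissible. Condition (A2) follows from Lemma 4(2) and permutation symmetry in $x$.

For (A1), use the inversions to make all $\mu_i\ge0$. The factors in Lemma 4(1) are then the nonzero constants $(z^2q^{\mu_i})$ and one factor $(q/\ell^*)$ for each $\ell\in\mathcal L$. Here $\ell^*$ is obtained from $\ell$ by using $x'_i$ for positive exponents and $x_i$ for negative ones. Both $\ell(x)/\ell^*$ and $\ell(x')/\ell^*$ are nonnegative powers of $q$, which gives (A1).

**Lemma 5.** If $\mathcal X$ is admissible, then so is $\mathcal P_x\mathcal X$, and
$$\mathrm{tr}\,\mathcal P_x\mathcal X=\mathrm{tr}\,\mathcal P_{x'}\mathcal X .$$

*Proof.* We start with the walls. Fix a generic point $x_0$ of a wall and a finite set of shifts $\mu$. We claim that any family of holomorphic germs $\phi_\mu(x')$ obeying (A2) has the form
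$$
\phi_\mu(x')=\sum_ah_a(x')f_a(q^\mu x'),
$$
with $h_a$ holomorphic and $f_a$ symmetric Laurent polynomials. Families of this form make up a ring, and they obey (A2).

The points $q^\mu x_0$ lie in distinct $W$-orbits, except for pairs exchanged by $\mathsf r$. Choose a symmetric $f$ that separates these orbits. Take the product of $f(q^\mu x')-f(q^{\mu'}x')$ over all $\mu'$ outside a given orbit. This family vanishes outside that orbit and is invertible on it, which settles the unpaired points.

For a pair $\{\mu,\mu'\}$ we also need an $f$ for which $f(q^\mu x')-f(q^{\mu'}x')$ has a simple zero on the wall. Such an $f$ exists because $W$ acts freely at $q^\mu x_0$, so symmetric polynomials give local coordinates there. This proves the claim.

The operator $\mathcal P_x$ preserves symmetric Laurent polynomials and commutes with functions of $x'$. Hence $\mathcal P_x\mathcal X$ is regular on walls and obeys (A2). Now apply the same argument to the family whose only nonzero member is a local equation of the wall. It shows that $\mathcal P_\mu$ has at most simple poles, so $\Delta\mathcal P_\mu$ is regular on walls.

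Next consider a divisor $\ell(x)\in q^{\mathbb Z}$. Equation (5.2) has two consequences.

- The product $\Delta(x)\mathcal P_\mu(x)$ has a pole only if both $\ell(x)$ and $\ell(q^\mu x)$ lie in $q^{\mathbb Z_{\le0}}$.
- The coefficient $\mathcal P_\mu(x)$ vanishes if $\ell(x)\in q^{\mathbb Z_{\le0}}$ and $\ell(q^\mu x)\in q^{\mathbb Z_{>0}}$.

The second statement gives (A1) for $\sum_\mu\mathcal P_\mu(x)\mathcal X(q^\mu x,x')$.

Finally, put $\Phi_\mu(x)=\Delta(x)\mathcal P_\mu(x)\mathcal X(q^\mu x,x)$. By (5.2),
$$
\mathrm{tr}\,\mathcal P_x\mathcal X=\sum_\mu\int_n\Phi_\mu(x),\qquad
\mathrm{tr}\,\mathcal P_{x'}\mathcal X=\sum_\mu\int_n\Phi_\mu(q^{-\mu}x).
$$
At a pole of $\Phi_\mu$, the moduli $|\ell(x)|$ and $|\ell(q^\mu x)|$ are either both at least $1$ or both at most $|q|$. Consider the tori $|x_i|=|q|^{-\theta\mu_i}$ with $0\le\theta\le1$. On each of them the number $|\ell(1,\dots,1)|$ lies between these two moduli, and it belongs to the interval $(|q|,1)$. No pole meets these tori, so the two sums agree term by term. ∎

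### 5.5 Inverting the operator

By Lemma 5, the Taylor coefficients of $\mathcal E_x^j\mathcal R_{b,c}$ are admissible for every $j\ge0$. Combining the lemma with (5.5) gives
$$
\mathrm{tr}\,\mathcal E_x^j\mathcal P_x\mathcal R_{b,c}=\mathrm{tr}\,\mathcal E_x^j\mathcal P_{x'}\mathcal R_{b,c}=\omega\,\mathrm{tr}\,\mathcal E_x^j\mathcal P_x\mathcal R_{b',c'} .
$$
Let $\mathcal Z$ be any Taylor coefficient of $\mathcal R_{b,c}-\omega\mathcal R_{b',c'}$. Since $\mathcal P$ is a nonzero multiple of $1-\mathcal E$, we have $\mathrm{tr}\,\mathcal E_x^j(1-\mathcal E_x)\mathcal Z=0$. Hence
$$
\mathrm{tr}\,\mathcal Z=\mathrm{tr}\,\mathcal E_x^j\mathcal Z\qquad\text{for all }j\ge0 .
$$
By (A1), the integrand on the right is holomorphic wherever $|q|<|\ell(x)|<1$ for all $\ell\in\mathcal L$. We may therefore move the contour to $|x_i|=R_i$. There Lemma 2 and (5.8) bound the integrand by a constant times $2^{-j}$. Thus $\mathrm{tr}\,\mathcal Z=0$. This proves (5.6) and completes the proof of Theorem 1. ∎
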